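\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\V}{\cls{V}}
\newcommand{\K}{\cls{K}}
\newcommand{\U}{\cls{U}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\fsi}{\mathrm{FSI}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\zr}{\mathrm{f}}
\newcommand{\mt}{\wedge}
\newcommand{\jn}{\vee}
\newcommand{\eq}{\approx}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\m{1}}
\newcommand{\two}{\m{2}}

\title{Interpolation with Exchange beyond Semilinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fussner, Metcalfe, and Santschi proved that the amalgamation property holds for exactly sixty varieties of commutative idempotent semilinear residuated lattices, and asked whether the number stays finite when semilinearity is dropped. We show that it becomes as large as possible. Continuum-many locally finite varieties of commutative idempotent residuated lattices have the amalgamation property; their logics, which extend the full Lambek calculus with exchange, contraction, and mingle, have both deductive and Craig interpolation, and their first-order theories have model completions. We then describe all the semiconic varieties of commutative idempotent residuated lattices with the amalgamation property in terms of classes of bounded lattices. There are continuum-many of these, of which exactly 347 are distributive. As a by-product, we obtain continuum-many axiomatic extensions of the full Lambek calculus with exchange and weakening that have deductive interpolation.
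\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{s:intro}

Among the continuum-many axiomatic extensions of intuitionistic propositional logic $\mathrm{IPC}$, only eight admit interpolation. This theorem of Maksimova~\cite{Mak77} has prompted similar counts for many other families of logics, where two forms of the property must be distinguished. A logic has the \emph{deductive interpolation property} if $\alpha\vdash\beta$ implies that $\alpha\vdash\gamma$ and $\gamma\vdash\beta$ for some formula $\gamma$ in the variables shared by $\alpha$ and $\beta$. It has the \emph{Craig interpolation property} if $\vdash\alpha\to\beta$ implies that $\vdash\alpha\to\gamma$ and $\vdash\gamma\to\beta$ for some such $\gamma$.

The logic $\mathrm{IPC}$ arises from the full Lambek calculus $\cls{FL}$ by adding the rules of exchange, weakening, and contraction (see~\cite{GJKO07}). Fussner, Metcalfe, and Santschi~\cite{FMS} studied what remains of Maksimova's theorem when weakening is relaxed to mingle, so that Heyting algebras give way to idempotent residuated lattices. They considered \emph{semilinear} varieties, that is, varieties generated by totally ordered algebras, and found that continuum-many of these have the amalgamation property, but only sixty commutative ones do. They left open whether the number of commutative varieties with this property is finite when semilinearity is not assumed.

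Earlier results do not decide this question. Fussner and Santschi~\cite{FS23} found continuum-many extensions of $\cls{FL}$ with exchange that have deductive interpolation, but these lie outside the idempotent setting and all lack Craig interpolation. Fussner and Galatos~\cite{FG2} proved or refuted amalgamation for a number of particular idempotent varieties that are not semilinear. The semilinear case is surveyed in~\cite{FS24b}.

Our first main result answers the question. Let $\cls{RL_{ecm}}$ denote the extension of $\cls{FL}$ with exchange, contraction, and mingle in which the constants $\ut$ and $\zr$ are identified. Its algebraic semantics is the variety of commutative idempotent residuated lattices.

\begin{mthm}\label{t:main}\
\begin{enumerate}
\item Continuum-many locally finite varieties of commutative idempotent residuated lattices have the amalgamation property.
\item Continuum-many axiomatic extensions of $\cls{RL_{ecm}}$ have both the deductive and the Craig interpolation property.
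\item For continuum-many varieties of commutative idempotent residuated lattices, the first-order theory has a model completion.
\end{enumerate}
\end{mthm}

These numbers are the largest possible in a countable language. For the proof, we encode Boolean algebras with a distinguished downset as simple residuated lattices. We then adapt the method of Henson~\cite{Hen72}, forbidding an arbitrary subset of an infinite antichain of finite configurations that amalgamation cannot create.

Exchange alone therefore does not account for the finiteness result of~\cite{FMS}, and it is natural to ask which part of semilinearity does. Semilinear residuated lattices have distributive lattice reducts. They are also \emph{semiconic}: they belong to the variety generated by the \emph{conic} residuated lattices, in which every element is comparable with $\ut$. We show that semiconicity is not enough for finiteness, but that the two conditions together are.

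\begin{mthm}\label{t:conic}\
\begin{enumerate}
\item Continuum-many varieties of commutative idempotent semiconic residuated lattices have the amalgamation property.
\item Continuum-many axiomatic extensions of the logic of these algebras have both the deductive and the Craig interpolation property.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{t:finite}\
\begin{enumerate}
\item Exactly $347$ varieties of commutative idempotent distributive semiconic residuated lattices have the amalgamation property.
\item Exactly $347$ axiomatic extensions of the logic of these algebras have the deductive interpolation property.
\end{enumerate}
\end{mthm}

Theorem~\ref{t:finite} is deduced from a description of all the commutative idempotent semiconic varieties with the amalgamation property (Proposition~\ref{p:classification}), which includes the sixty varieties of~\cite{FMS}. We do not determine the number of varieties when distributivity is assumed without semiconicity.

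The lattices used for Theorem~\ref{t:conic} also settle a question recorded as open in~\cite{FS24a}, namely whether continuum-many logics with exchange and weakening have deductive interpolation. Together with Theorem~\ref{t:main}, this shows that Maksimova's theorem is an isolated phenomenon among the basic calculi. Here weakening comprises both its left and its right form.

\begin{mthm}\label{t:weakening}
Let $\cls{C}$ be obtained from $\cls{FL}$ by adding any of the rules of exchange, weakening, contraction, and mingle. Unless $\cls{C}$ has both weakening and contraction, and so is a calculus for $\mathrm{IPC}$, continuum-many axiomatic extensions of $\cls{C}$ have the deductive interpolation property.
\end{mthm}

Section~\ref{s:int} collects the results linking interpolation to amalgamation and gives a criterion for Craig interpolation. Section~\ref{s:CIRL} introduces our construction from Boolean algebras and recalls the structure theory of conic algebras. Theorem~\ref{t:main} is proved in Section~\ref{s:without}, Theorems~\ref{t:conic} and~\ref{t:finite} in Section~\ref{s:semiconic}, and Theorem~\ref{t:weakening} in Section~\ref{s:weakening}.

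%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Interpolation and amalgamation}\label{s:int}

A \emph{commutative residuated lattice} is an algebra $\m{A}=(A,\mt,\jn,\cdot,\to,\ut)$ in which $(A,\mt,\jn)$ is a lattice, $(A,\cdot,\ut)$ is a commutative monoid, and $xz\le y\iff z\le x\to y$. It is \emph{idempotent} if it satisfies $xx\eq x$, and \emph{pointed} if it carries a further constant $\zr$. We write $x^\star:=x\to\ut$ and $A^-:=\{x\in A\mid x\le\ut\}$. The variety generated by a class $\K$ is denoted by $\vr(\K)$, and the class of finitely subdirectly irreducible (FSI) members of a variety $\V$, trivial algebras included, by $\V_\fsi$.

We use the following standard facts about commutative residuated lattices, pointed or not (see~\cite{GJKO07,MPT23}). They are congruence distributive and have the congruence extension property. The map $\Theta\mapsto[\ut]_\Theta\cap A^-$ is a bijection from the congruences of $\m{A}$ to the filters of $A^-$ that are closed under multiplication. In the idempotent case these are all the filters, since $xy=x\mt y$ on $A^-$. An algebra is FSI if and only if $x\jn y=\ut$ implies $\ut\in\{x,y\}$, so $\V_\fsi$ is closed under subalgebras. By J\'onsson's Lemma, every member of $\vr(\K)_\fsi$ is a homomorphic image of a subalgebra of an ultraproduct of members of $\K$.

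A \emph{span} in a class $\K$ is a pair of embeddings $\m{A}\to\m{B}$, $\m{A}\to\m{C}$ between members of $\K$. We treat these as inclusions and write $\m{A}\le\m{B},\m{C}$. An \emph{amalgam} of the span is an algebra $\m{D}$ with embeddings of $\m{B}$ and $\m{C}$ that agree on $A$; for a \emph{one-sided amalgam}, the map from $\m{C}$ need only be a homomorphism. An amalgam is a \emph{superamalgam} if, whenever $b\in B$ and $c\in C$ are comparable in $\m{D}$, some $a\in A$ lies between them. The class $\K$ has the \emph{amalgamation}, \emph{one-sided amalgamation}, or \emph{superamalgamation property} if every span in $\K$ has an amalgam of the corresponding kind in $\K$. By an \emph{amalgamation class} we mean a non-empty class that is axiomatized by universal sentences and has the amalgamation property.

\begin{prop}[{\cite[Corollary~3.5]{FM24}, \cite[Theorem~22]{MMT14}}]\label{p:transfer}
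For a variety $\V$ of commutative (pointed) residuated lattices, the following are equivalent:
\begin{enumerate}
\item $\V$ has the amalgamation property;
\item $\V_\fsi$ has the one-sided amalgamation property;
\item every span of finitely generated members of $\V_\fsi$ has an amalgam in $\V$;
\item the logic of $\V$ has the deductive interpolation property.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Corollary~1, p.~319]{Whe76}}]\label{p:wheeler}
If a locally finite variety of finite type has the amalgamation property, then its first-order theory has a model completion.
\end{prop}

In the absence of $\zr$, a span $\m{A}\le\m{B},\m{C}$ with $\m{A}$ trivial always has the amalgam $\m{B}\times\m{C}$. The next lemma is an instance of the use of essential embeddings in~\cite{FMS,FS24b}.

\begin{lemma}\label{l:essential}
Let $\V$ be a variety of commutative residuated lattices with the amalgamation property, and let $\m{A}\le\m{B},\m{C}$ be a span in $\V_\fsi$. If $\{x\in C\mid x<\ut\}$ has a greatest element $c$, and $c\in A$, then the span has an amalgam in $\V_\fsi$.
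\end{lemma}

\begin{proof}
Take a one-sided amalgam in $\V_\fsi$. If the map from $\m{C}$ were not injective, it would send some $x<\ut$, and hence also $c$, to $\ut$. But it is injective on $A$.
\end{proof}

Let $\ov{x},\ov{y},\ov{z}$ denote disjoint finite sets of variables. The logic of $\V$ has the Craig interpolation property if and only if, whenever $\V\models\alpha(\ov{x},\ov{y})\le\beta(\ov{y},\ov{z})$, there is a formula $\gamma(\ov{y})$ with $\V\models\alpha\le\gamma$ and $\V\models\gamma\le\beta$.

\begin{prop}\label{p:simple}
Let $\K$ be a non-empty class of commutative idempotent residuated lattices that is closed under isomorphisms, ultraproducts, and non-trivial subalgebras. Suppose that $|A^-|=2$ for each $\m{A}\in\K$ and that $\K$ has the superamalgamation property. Then $\K$ is the class of non-trivial members of $\vr(\K)_\fsi$, the variety $\vr(\K)$ has the amalgamation property, and its logic has the deductive and the Craig interpolation property.
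\end{prop}

\begin{proof}
The members of $\K$ are simple, so the first claim follows from J\'onsson's Lemma. Amalgamation and deductive interpolation then follow from Proposition~\ref{p:transfer}.

For Craig interpolation, note that if $A^-=\{\bot,\ut\}$, then $\bot$ is the least element of $\m{A}$, it is absorbing, and $\top:=\bot\to\bot$ is the greatest element. Suppose that $\K\models\alpha(\ov{x},\ov{y})\le\beta(\ov{y},\ov{z})$. By a \emph{valuation} we mean a homomorphism from the formula algebra into a member of $\K$. We claim that for any two valuations $v,w$, possibly into different algebras, there is a formula $\gamma(\ov{y})$ such that
\begin{equation}\label{e:local}
v(\alpha)\le v(\gamma)\quad\text{and}\quad w(\gamma)\le w(\beta).
\end{equation}

Call a valuation \emph{degenerate} if it sends every variable in $\ov{y}$ to $\ut$. The formula $\nu:=\ut\mt\bigwedge_{y\in\ov{y}}(y\mt y^\star)$ takes the value $\ut$ under degenerate valuations and $\bot$ under all others. If $v$ is degenerate, then reassigning $\ut$ to the variables $\ov{z}$ shows that $v(\alpha)\le\ut$. Likewise, $\ut\le w(\beta)$ if $w$ is degenerate. So we may take $\gamma:=\nu$ if $v$ is degenerate, and $\gamma:=\nu\to\nu$ if only $w$ is.

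Assume now that neither is degenerate. If $v$ and $w$ satisfy the same equations in $\ov{y}$, we can identify the non-trivial subalgebras generated by $v[\ov{y}]$ and $w[\ov{y}]$ so that $v$ and $w$ agree on $\ov{y}$. Then $v(\alpha)\le w(\beta)$ in a superamalgam in $\K$, and an interpolating element of the common subalgebra provides $\gamma$. Otherwise, exactly one of $v,w$ satisfies some equation $\sigma(\ov{y})\eq\rho(\ov{y})$. Let $\chi:=(\sigma\to\rho)\mt(\rho\to\sigma)\mt\ut$. Replacing $\chi$ by $(\chi\to\nu)\mt\ut$ if necessary, we have $v(\chi)=\ut$ and $w(\chi)=\bot$. Then $\gamma:=\chi\cdot(\nu\to\nu)$ satisfies $v(\gamma)=\top$ and $w(\gamma)=\bot$. This proves the claim.

Now fix $w$. By \eqref{e:local}, no valuation satisfies $\alpha\not\le\gamma$ for all those $\gamma(\ov{y})$ with $w(\gamma)\le w(\beta)$. Since $\K$ is closed under ultraproducts, this is already so for finitely many such $\gamma$. Their join $\gamma_w$ satisfies $\K\models\alpha\le\gamma_w$ and $w(\gamma_w)\le w(\beta)$. In turn, no valuation satisfies $\gamma_w\not\le\beta$ for all $w$. Again finitely many of the formulas $\gamma_w$ suffice, and their meet is an interpolant.
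\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Commutative idempotent residuated lattices}\label{s:CIRL}

In this section, we describe the two kinds of algebras needed below.

A \emph{marked Boolean algebra} is a pair $(\m{B},\Delta)$, where $\m{B}$ is a Boolean algebra and $\Delta$ is a downset of $\m{B}$ with $0\in\Delta$ and $1\notin\Delta$. The members of $\Delta$ are called \emph{small}. We regard $\Delta$ as a unary predicate, so embeddings both preserve and reflect smallness.

Given such a pair, take a new element $\hat{s}$ for each $s\in\Delta$ and let $R:=B\cup\{\hat{s}\mid s\in\Delta\}$. It is convenient to set $\hat{z}:=1$ for $z\in B\setminus\Delta$. In the following definitions, $x,y$ range over $B$ and $s,t$ over $\Delta$. We extend the order of $\m{B}$ to $R$ by
\[
x\le\hat{t}\iff x\le t,\qquad \hat{s}\le\hat{t}\iff s\le t,\qquad \hat{s}\le y\iff y=1,
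\]
and we define $\ut:=\hat{0}$ and
\begin{gather*}
x\cdot y:=x\mt y,\qquad x\cdot\hat{s}=\hat{s}\cdot x:=x,\qquad \hat{s}\cdot\hat{t}:=\widehat{s\jn t},\\
x\to y:=\neg x\jn y,\qquad x\to\hat{t}:=\neg x\jn t,\qquad \hat{s}\to y:=y,\qquad
\hat{s}\to\hat{t}:=\begin{cases}\hat{t}&\text{if }s\le t\\ t&\text{otherwise.}\end{cases}
\end{gather*}
The resulting structure is denoted by $\m{R}(\m{B},\Delta)$.

\begin{lemma}\label{l:R}
Let $(\m{B},\Delta)$ be a marked Boolean algebra.
\begin{enumerate}
\item $\m{R}(\m{B},\Delta)$ is a commutative idempotent residuated lattice with $R^-=\{0,\ut\}$.
\item Its non-trivial subalgebras are the algebras $\m{R}(\m{A},\Delta\cap A)$, where $\m{A}$ is a subalgebra of $\m{B}$.
\item The embeddings between algebras of the form $\m{R}(\m{B},\Delta)$ are exactly the maps induced by embeddings of marked Boolean algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
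(i) The order is a lattice order with bounds $0$ and $1$ in which $B$ is a sublattice. The remaining joins and meets are
\[
x\jn\hat{t}=\widehat{x\jn t},\qquad \hat{s}\jn\hat{t}=\widehat{s\jn t},\qquad \hat{s}\mt\hat{t}=\widehat{s\mt t},\qquad x\mt\hat{t}=x\mt t\ \ (x\neq1).
\]
Multiplication is the meet operation of the poset obtained by placing the order dual of $\{\hat{s}\mid s\in\Delta\}$ above $B$. So it is associative, commutative, and idempotent, with unit $\hat{0}$. For residuation, let $z\in B$ and $r\in\Delta$. Then
\begin{align*}
xz\le y&\iff z\le\neg x\jn y, & x\hat{r}\le y&\iff\neg x\jn y=1\iff\hat{r}\le\neg x\jn y,\\
\hat{s}z\le y&\iff z\le y, & \hat{s}\hat{r}\le y&\iff y=1\iff\hat{r}\le y,\\
\hat{s}z\le\hat{t}&\iff z\le t, & \hat{s}\hat{r}\le\hat{t}&\iff s\le t\text{ and }\hat{r}\le\hat{t}.
\end{align*}
These lines verify the values of $x\to y$, $\hat{s}\to y$, and $\hat{s}\to\hat{t}$. The value of $x\to\hat{t}$ is correct because every multiple of $x$ lies in $B$, and so is below $\hat{t}$ exactly when it is below $t$. Clearly $R^-=\{0,\ut\}$.

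(ii) The sets in question are closed under the operations. Conversely, if a subuniverse $S$ contains some $u\ne\ut$, then it contains $0=u\mt u^\star\mt\ut$. Since $\neg x=x\to0$, the set $S\cap B$ is a subuniverse of $\m{B}$. For $s\in\Delta$ we have $\hat{s}=s\jn\ut$ and $s=1\to\hat{s}$, so $\hat{s}\in S$ if and only if $s\in S$.

(iii) Every embedding of marked Boolean algebras clearly induces an embedding. Conversely, an embedding of the residuated lattices preserves $0$ and $1=0\to0$. So the claim follows from the identities in (ii), together with $B=\{u\in R\mid 1\cdot u=u\}$ and $\Delta=\{x\in B\mid x\jn\ut\neq1\}$.
\end{proof}

We turn to conic algebras. A \emph{Brouwerian algebra} is a commutative residuated lattice satisfying $xy\eq x\mt y$. \emph{Bounded lattices} have constants $0$ and $1$, and we always assume that $0\ne1$. We write $\m{n}$ for the $n$-element chain, viewed as an algebra of either kind. An \emph{odd Sugihara chain} is a totally ordered commutative idempotent residuated lattice satisfying $x^{\star\star}\eq x$. Such an algebra is determined by the chain $\{x\mid x<\ut\}$, which may be arbitrary, and its subuniverses are the subsets that contain $\ut$ and are closed under $^\star$.

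The following is the commutative case of the decomposition theorem of Fussner and Galatos.

\begin{prop}[{\cite[Section~3]{FG1}; see also \cite[Section~3]{FG2}}]\label{p:blocks}
Let $\m{A}$ be a conic commutative idempotent residuated lattice. Its \emph{skeleton} $S:=\{x^\star\mid x\in A\}$ forms a subalgebra that is an odd Sugihara chain. As a poset, $A$ is the ordinal sum along $S$ of the \emph{blocks} $A_s:=\{x\in A\mid x^{\star\star}=s\}$, and $s$ is the greatest element of $A_s$. Moreover:
\begin{enumerate}
\item for $s\le\ut$, the block $A_s$ forms a Brouwerian algebra $\m{A}_s$, with implication $x\Rightarrow y=(x\to y)\mt s$;
\item for $s>\ut$, adding a new least element $0$ to $A_s$ yields a bounded lattice $\m{A}_s^0$, and if $A_s$ is not itself a lattice, then $s$ has a lower cover in $S$;
\item for $x\in A_s$ and $y\in A_t$,
\[
xy=\begin{cases}
x\mt y&\text{if }s=t\le\ut\\
x\jn y&\text{if }s=t>\ut\\
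x&\text{if }st=s\ne t\\
y&\text{if }st=t\ne s,
\end{cases}
\qquad
x\to y=\begin{cases}
s^\star\jn y&\text{if }x\le y\\
x\Rightarrow y&\text{if }x\not\le y\text{ and }s=t\le\ut\\
s^\star\mt y&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Conversely, any odd Sugihara chain with blocks as in \textup{(i)} and \textup{(ii)} yields a conic commutative idempotent residuated lattice by means of \textup{(iii)}.
\end{prop}

Note that $\m{A}$ is FSI if and only if $\m{A}_\ut$ is, and that, by J\'onsson's Lemma, every FSI semiconic algebra is conic. Given Brouwerian algebras $\m{N}_1,\dots,\m{N}_k,\m{C}$ and bounded lattices $\m{L}_1,\dots,\m{L}_k$, where $k\ge0$, we write
\[
[\m{N}_1,\m{L}_1;\dots;\m{N}_k,\m{L}_k;\m{C}]
\]
for the conic algebra $\m{A}$ with skeleton $s_1<\dots<s_k<\ut<s_k^\star<\dots<s_1^\star$ such that $\m{A}_{s_i}=\m{N}_i$, $\m{A}^0_{s_i^\star}=\m{L}_i$, and $\m{A}_\ut=\m{C}$. For example, $[\one,\m{L};\one]$ is the lattice $\m{L}$ with an absorbing least element added, where $\ut$ is the least element of $\m{L}$ and multiplication on $L$ is join.

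\begin{lemma}\label{l:conic}
Let $\m{A}$ and $\m{B}$ be conic commutative idempotent residuated lattices.
\begin{enumerate}
\item A map $h\colon A\to B$ is an embedding if and only if it embeds the skeleton of $\m{A}$ into that of $\m{B}$, induces embeddings $\m{A}_s\to\m{B}_{h(s)}$ for $s\le\ut$ and $\m{A}^0_s\to\m{B}^0_{h(s)}$ for $s>\ut$, and, whenever $A_s$ is not a lattice, sends the lower cover of $s$ in the skeleton to that of $h(s)$.
\item If $\m{A}$ is finitely generated, then its skeleton is finite.
\item Up to isomorphism, the quotients of $[\m{N}_1,\m{L}_1;\dots;\m{N}_k,\m{L}_k;\m{N}_{k+1}]$ are the algebras $[\m{N}_1,\m{L}_1;\dots;\m{N}_{i-1},\m{L}_{i-1};\m{Q}]$, where $1\le i\le k+1$ and $\m{Q}$ is a quotient of $\m{N}_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x,y\in A_s$ have meet $0$ in $\m{A}_s^0$, then their meet in $\m{A}$ is the lower cover of $s$ in the skeleton. All other values of the operations are determined by the skeleton and the blocks, and conversely, as in Proposition~\ref{p:blocks}.

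(ii) Let $X$ be a finite generating set. Let $T$ be the closure under $^\star$ of the set consisting of $\ut$, the elements $x^{\star\star}$ for $x\in X$, and their lower covers in the skeleton where these exist. Then $T$ is finite and $T\cup\bigcup_{x\in X}A_{x^{\star\star}}$ is a subuniverse, so $T$ is the skeleton.

(iii) A filter of the negative cone consists of a filter $F$ of some $\m{N}_i$ together with all $N_j$ for $j>i$. Consider the map that is the identity on the blocks of $s_j$ and $s_j^\star$ for $j<i$, is the natural map $\m{N}_i\to\m{N}_i/F$ on $N_i$, and sends everything else to $\ut$. By Proposition~\ref{p:blocks}(iii), it is a homomorphism onto $[\m{N}_1,\m{L}_1;\dots;\m{N}_{i-1},\m{L}_{i-1};\m{N}_i/F]$, and its kernel corresponds to the given filter.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Interpolation without semilinearity}\label{s:without}

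In this section, we prove Theorem~\ref{t:main} by constructing continuum-many amalgamation classes of marked Boolean algebras.

Call $(\m{B},\Delta)$ \emph{tight} if any two small elements with join $1$ have meet $0$. For a prime $p$, a \emph{$p$-configuration} in $(\m{B},\Delta)$ is a family of $2p$ non-zero, pairwise disjoint elements with join $1$ such that the join of any $p$ of them is small. Given a set $I$ of primes, let $\cls{M}_I$ be the class of tight marked Boolean algebras that have no $p$-configuration for any $p\in I$. This class is axiomatized by universal sentences, and it contains the two-element algebra marked by $\{0\}$.

\begin{lemma}\label{l:antichain}
For a prime $q$, let $\m{H}_q$ be the Boolean algebra of subsets of a $2q$-element set, marked by the subsets of size at most $q$. Then $\m{H}_q\in\cls{M}_I$ if and only if $q\notin I$.
\end{lemma}

\begin{proof}
Clearly $\m{H}_q$ is tight, and its singletons form a $q$-configuration. Consider any $p$-configuration in $\m{H}_q$. A union of $p$ of its members is small and has a small complement, so it has exactly $q$ elements. Exchanging one member of such a union for another shows that all the members have the same size. Hence $p$ divides $q$, and $p=q$.
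\end{proof}

\begin{lemma}\label{l:marked-amalgam}
Every span $(\m{A},\Delta_A)\le(\m{B},\Delta_B),(\m{C},\Delta_C)$ in $\cls{M}_I$ has a superamalgam in $\cls{M}_I$.
\end{lemma}

\begin{proof}
Boolean algebras have the superamalgamation property (see~\cite{Mak77}). Let $\m{D}$ be a Boolean superamalgam containing $\m{B}$ and $\m{C}$, and let $\Delta$ be the downset of $\m{D}$ generated by $\Delta_B\cup\Delta_C$. If $b\in B$ and $b\le c\in\Delta_C$, then $b\le a\le c$ for some $a\in A$. Here $a\in\Delta_C\cap A=\Delta_A\subseteq\Delta_B$, so $b\in\Delta_B$. Hence $\Delta\cap B=\Delta_B$ and, symmetrically, $\Delta\cap C=\Delta_C$. It remains to show that $(\m{D},\Delta)\in\cls{M}_I$. We first prove that
\begin{equation}\label{e:tight}
x,y\in\Delta\text{ and }x\jn y=1\quad\Longrightarrow\quad x\mt y=0\text{ and }x,y\in B\cup C.
\end{equation}

Choose $x',y'\in\Delta_B\cup\Delta_C$ with $x\le x'$ and $y\le y'$. It suffices to show that $x'\mt y'=0$, since then $x'\le\neg y'\le\neg y\le x$, so $x=x'$, and likewise $y=y'$. If $x',y'$ both lie in $\Delta_B$ or both lie in $\Delta_C$, this holds by tightness. Otherwise, say $x'\in\Delta_B$ and $y'\in\Delta_C$. As $\neg x'\le y'$, there is an $a\in A$ with $\neg x'\le a\le y'$, and $a$ is small. Tightness of $(\m{B},\Delta_B)$, applied to $x'$ and $a$, gives $x'=\neg a\in A$. So $x'\in\Delta_C$, and we are in the previous case. This proves \eqref{e:tight}; in particular, $(\m{D},\Delta)$ is tight.

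Suppose now that $d_1,\dots,d_{2p}$ is a $p$-configuration in $(\m{D},\Delta)$ with $p\in I$. For $J\subseteq\{1,\dots,2p\}$, put $d_J:=\bigvee_{i\in J}d_i$. The configuration is not contained in $B$, so the sets $J$ with $d_J\in B$ form a proper Boolean algebra of subsets of $\{1,\dots,2p\}$. Hence there are $i\ne j$ such that each of these sets contains both or neither of $i,j$. In the same way, we obtain $k\ne l$ for $C$. Since $p\ge2$, some $p$-element set $J$ contains exactly one of $i,j$ and exactly one of $k,l$. Then $d_J\notin B\cup C$. But $d_J$ and $\neg d_J$ are both small, contradicting \eqref{e:tight}.
\end{proof}

Let $\K_I$ be the class of isomorphic copies of the algebras $\m{R}(\m{B},\Delta)$ with $(\m{B},\Delta)\in\cls{M}_I$.

\begin{lemma}\label{l:KI}
The class $\K_I$ satisfies the hypotheses of Proposition~\ref{p:simple}, and $\vr(\K_I)$ is locally finite.
\end{lemma}

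\begin{proof}
The construction $\m{R}$ commutes with ultraproducts. So, by Lemma~\ref{l:R}, the only hypothesis left to check is superamalgamation. By Lemma~\ref{l:R}(iii), any span in $\K_I$ is induced by a span in $\cls{M}_I$. With the notation of Lemma~\ref{l:marked-amalgam}, it has the amalgam $\m{R}(\m{D},\Delta)$. By symmetry, it suffices to consider $u\le v$ with $u$ in $\m{R}(\m{B},\Delta_B)$ and $v$ in $\m{R}(\m{C},\Delta_C)$. If $v=1$, then $1$ interpolates. Otherwise, $u\in\{b,\hat{b}\}$ and $v\in\{c,\hat{c}\}$ for some $b\in B$ and $c\in C$ with $b\le c$, and we choose $a\in A$ with $b\le a\le c$. If $u=b$, then $u\le a\le v$. If $u=\hat{b}$, then $v=\hat{c}$ with $c$ small, so $a$ is small and $u\le\hat{a}\le v$.

By Lemma~\ref{l:R}(ii), an $n$-generated subalgebra of a member of $\K_I$ has at most $2\cdot2^{2^n}$ elements. The free $n$-generated algebra of $\vr(\K_I)$ is a subdirect product of such algebras, and it has only finitely many congruences of index at most this bound. So it is finite.
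\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:KI} and Proposition~\ref{p:simple}, each $\vr(\K_I)$ is locally finite and has the amalgamation property, and its logic has deductive and Craig interpolation. Its first-order theory has a model completion by Proposition~\ref{p:wheeler}. Moreover, the simple algebra $\m{R}(\m{H}_q)$ belongs to $\vr(\K_I)$ if and only if it belongs to $\K_I$. By Lemmas~\ref{l:R}(iii) and~\ref{l:antichain}, this happens if and only if $q\notin I$. So distinct sets of primes give distinct varieties, and hence distinct logics.
\end{proof}

By local finiteness, interpolants in these logics can be chosen to depend only on the antecedent and the shared variables: take the conjunction of the finitely many inequivalent consequences of the antecedent in those variables.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

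\section{Interpolation with semiconicity}\label{s:semiconic}

In this section, we prove Theorems~\ref{t:conic} and~\ref{t:finite}. For the first, we need continuum-many amalgamation classes of bounded lattices. Uncountably many countable homogeneous lattices were obtained by Abogatma and Truss~\cite{AT15}, but here the classes must be first-order axiomatizable, and we obtain them by forbidding finite sublattices.

For a prime $p$, let $\m{P}_p$ be the lattice of subspaces of $\mathbb{F}_p^4$. Subspaces of dimension one, two, and three are called \emph{points}, \emph{lines}, and \emph{planes}.

\begin{lemma}\label{l:projective}
Let $p,q\ge11$ be primes.
\begin{enumerate}
\item If two sublattices of $\m{P}_p$ together contain every line, then one of them is $\m{P}_p$.
\item If $\m{P}_p$ embeds into $\m{P}_q$, then $p=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{frame} is a set of five points, no four of which lie in a plane. We first recall the proof of the classical fact that a sublattice $M$ containing a frame is all of $\m{P}_p$. Choose a basis $u_1,\dots,u_4$ such that the points of the frame are spanned by these vectors and by their sum $u$. Then $H:=\langle u_1,u_2,u_3\rangle\in M$. Let $T:=\{a\in H\mid\langle a+u_4\rangle\in M\}$. We have $0,u_1,u_2,u_3\in T$, since $\langle u_i+u_4\rangle=\langle u_i,u_4\rangle\cap\langle u,u_j,u_k\rangle$ for $\{i,j,k\}=\{1,2,3\}$. If $a,b\in T$, then $\langle b-a\rangle=\langle a+u_4,b+u_4\rangle\cap H\in M$. So, if $a,b,c\in T$ are not collinear, then $b+c-a\in T$, because
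\[
\langle b+c-a+u_4\rangle=\langle b+u_4,c-a\rangle\cap\langle c+u_4,b-a\rangle.
\]
Hence, if $a,a+u_1,a+u_2,a+u_3\in T$, then $T$ contains $a+u_i+u_j$ for distinct $i,j\le3$, and also $a+2u_i=(a+u_i)+(a+u_i+u_j)-(a+u_j)$. Since $p$ is prime, induction gives $T=H$. So $M$ contains all points, and hence all subspaces.

(i) Every point lies on at least three lines, and so is the meet of two lines from the same sublattice. Hence one of the sublattices contains at least half of the $p(p^2+p+1)+1$ points. A plane has $p^2+p+1$ points and $p>8$, so the points of this sublattice are not covered by four planes. We can therefore choose four of them that are independent, and a fifth outside the four planes spanned by three of these. This gives a frame.

(ii) Both lattices have length four, so an embedding preserves dimension and maps frames to frames. It is therefore onto.
\end{proof}

For a set $I$ of primes $\ge11$, let $\cls{L}_I$ be the class of bounded lattices that have no sublattice isomorphic to $\m{P}_p$ for any $p\in I$.

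\begin{prop}\label{p:lattices}
The classes $\cls{L}_I$ are pairwise distinct amalgamation classes with the superamalgamation property.
\end{prop}

\begin{proof}
Each $\cls{L}_I$ is universal and contains $\two$. By Lemma~\ref{l:projective}(ii), for a prime $q\ge11$ it contains $\m{P}_q$ if and only if $q\notin I$.

Let $\m{A}\le\m{B},\m{C}$ be a span in $\cls{L}_I$ with $B\cap C=A$. Following J\'onsson~\cite{Jon56}, order $B\cup C$ by the transitive closure of the two given orders. Comparable elements of $B$ and $C$ then have an element of $A$ between them, and it follows that the finite joins and meets of $\m{B}$ and $\m{C}$ remain joins and meets in $B\cup C$. So the MacNeille completion $\m{E}$ of this poset is a superamalgam.

Next we use Day's doubling construction~\cite{Day70}. Let $\m{D}$ be the lexicographic sum over $\m{E}$ in which each element outside $B\cup C$ is replaced by a two-element chain, and the other elements are left as they are. Incomparable elements of $\m{D}$ lie over incomparable elements $x,y\in E$. Their join is the least element over $x\jn y$, and their meet is the greatest element over $x\mt y$. So $\m{D}$ is a bounded lattice and is still a superamalgam. Moreover, an element of $\m{D}$ that is both a join and a meet of incomparable pairs lies in $B\cup C$.

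In a copy of $\m{P}_p$ inside $\m{D}$, each line is a join of two points and a meet of two planes, and so lies in $B\cup C$. By Lemma~\ref{l:projective}(i), if $p\ge11$, the copy is contained in $B$ or in $C$, and hence $p\notin I$. So $\m{D}\in\cls{L}_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conic}]
Consider the class of isomorphic copies of the conic algebras $[\one,\m{L};\one]$ with $\m{L}\in\cls{L}_I$. It is closed under ultraproducts, and its members have two-element negative cones. By Lemma~\ref{l:conic}(i), their non-trivial subalgebras and the embeddings between them correspond to bounded sublattices and embeddings of bounded lattices. Adding a common least element preserves superamalgams. So Proposition~\ref{p:simple} applies, and it also shows that distinct classes $\cls{L}_I$ give distinct varieties.
\end{proof}

We now work toward a description of all the semiconic varieties with the amalgamation property, beginning with the blocks. Let $\U_0\subset\U_1\subset\U_2\subset\U_3$ be the following varieties of Brouwerian algebras: the trivial variety; the variety defined by $y\jn(y\to x)\eq\ut$, whose FSI members are $\one$ and $\two$; the variety defined by $(x\to y)\jn(y\to x)\eq\ut$, whose FSI members are the chains; and the variety of all Brouwerian algebras. The next lemma follows the method of~\cite{Mak77}, and closely related classes occur in Maksimova's work on minimal logic (see~\cite{Mak12}). We include a proof of the form that we need.

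\begin{lemma}\label{l:brouwerian}
There are exactly seven amalgamation classes of Brouwerian algebras, namely $\U_0$ and the classes $\U_j$ and $(\U_j)_\fsi$ for $j\in\{1,2,3\}$.
\end{lemma}

\begin{proof}
Let $\m{B}^+$ be the Brouwerian algebra obtained from $\m{B}$ by adding a new greatest element. The non-trivial finite FSI algebras are exactly the algebras $\m{B}^+$ with $\m{B}$ finite.

The amalgamation property is clear for $(\U_j)_\fsi$ when $j\le2$. A span in $(\U_3)_\fsi$ has an amalgam $\m{D}\in\U_3$, since we can add a least element to each algebra and use amalgamation for Heyting algebras~\cite{Mak77}. Redirecting $\ut$ to the new greatest element embeds any FSI subalgebra of $\m{D}$ into $\m{D}^+$, so $\m{D}^+$ is an FSI amalgam. By Proposition~\ref{p:transfer}, each $\U_j$ has the amalgamation property as well.

For the converse, we use the following observation. Suppose that $c=a_1\jn a_2$ in a Brouwerian algebra. By distributivity, $(x_1,x_2)\mapsto x_1\mt x_2$ is a lattice embedding of $[a_1,c]\times[a_2,c]$. Moreover, for $x_i,y_i\in[a_i,c]$,
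\begin{equation}\label{e:product}
(x_1\mt x_2)\to(y_1\mt y_2)=(x_1\to y_1)\mt(x_2\to y_2).
\end{equation}
Indeed, $x_2\to y_1=(x_2\jn y_1)\to y_1=c\to y_1$, so $(x_1\mt x_2)\to y_1=(x_1\mt c)\to y_1=x_1\to y_1$, and similarly for $y_2$.

Let $\cls{N}$ be an amalgamation class, and let $j$ be least with $\cls{N}\subseteq\U_j$. We may assume that $j\ge1$, so $\two\in\cls{N}$. We claim that $\cls{N}$ contains all finite FSI members of $\U_j$. For $j=1$ there is nothing more to prove. Let $\cls{F}$ be the class of finite algebras $\m{B}$ with $\m{B}^+\in\cls{N}$; it contains $\one$ and is closed under subalgebras.

Suppose that $j\ge2$. Some member of $\cls{N}$ has elements $x,y$ with $z:=y\jn(y\to x)\ne\ut$. Then $z\to x=x$, so $\{x,z,\ut\}$ forms a copy of $\m{3}$. Given $\m{B}\in\cls{F}$ with greatest element $c$, amalgamate $\m{B}^+$ and the chain $c<d<\ut$ over $\{c,\ut\}$. In the amalgam, $d\to c=c$, and $x\le d\to x\le c\to x=x$ for $x<c$ in $B$. So $B^+\cup\{d\}$ forms a copy of $\m{B}^{++}$, and $\m{B}^+\in\cls{F}$. In particular, the claim holds for $j=2$.

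Suppose that $j=3$. Some member of $\cls{N}$ has elements $a_1=x\to y$ and $a_2=y\to x$ with $c:=a_1\jn a_2\ne\ut$. Since $a_2\to a_1=a_1$ and $a_1\to a_2=a_2$, we have $c\to a_i=a_i$, so $\{a_i,c,\ut\}$ forms a copy of $\m{3}$ for $i\in\{1,2\}$. Given non-trivial $\m{B}_1,\m{B}_2\in\cls{F}$, amalgamate this member successively with $\m{B}_1^+$ and $\m{B}_2^+$, identifying the bounds of $\m{B}_i$ with $a_i$ and $c$. By \eqref{e:product}, the elements $x_1\mt x_2$ with $x_i\in B_i$ form, together with $\ut$, a copy of $(\m{B}_1\times\m{B}_2)^+$. So $\cls{F}$ is closed under finite products. Every non-trivial finite Brouwerian algebra is of the form $\m{B}^+$ or is a subdirect product of smaller algebras. So $\cls{F}$ contains all finite algebras, by induction on size, and the claim follows.

A universal sentence that fails in an (FSI) member of $\U_j$ fails in a finite (FSI) member. For $j\le2$ this holds by local finiteness. For $j=3$ it holds because a finite sublattice containing $\ut$ is a Brouwerian algebra whose implication agrees with the original one whenever the latter has its value in the sublattice. Hence $(\U_j)_\fsi\subseteq\cls{N}$.

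If this inclusion is proper, then some member of $\cls{N}$ has elements $a_1,a_2<\ut$ with $a_1\jn a_2=\ut$. Given non-trivial finite $\m{B}_1,\m{B}_2\in\cls{N}$, amalgamate this member with each $\m{B}_i$ over $\{a_i,\ut\}$, identifying $a_i$ with the least element of $\m{B}_i$. By \eqref{e:product} with $c=\ut$, we obtain $\m{B}_1\times\m{B}_2\in\cls{N}$. So $\cls{N}$ contains all finite members of $\U_j$, and $\cls{N}=\U_j$.
\end{proof}

For $p,q\in\{0,1\}$, let $\cls{D}_{pq}$ be the class of bounded distributive lattices in which $0$ is meet-irreducible if $p=1$, and $1$ is join-irreducible if $q=1$.

\begin{lemma}\label{l:distributive}
There are exactly eight amalgamation classes of bounded distributive lattices: the classes of lattices embeddable into $\two$, into $\m{3}$, and into $\two^2$, the class of all bounded chains, and the four classes $\cls{D}_{pq}$. In exactly five of them, $0$ is meet-irreducible in every member.
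\end{lemma}

\begin{proof}
In each of $\two$, $\m{3}$, and $\two^2$, every isomorphism between subalgebras extends to an automorphism. So the first three classes have the amalgamation property, and so does the class of chains. Given a span in $\cls{D}_{pq}$, delete $0$ if $p=1$ and delete $1$ if $q=1$. Amalgamate what remains in the variety of distributive lattices (see~\cite{Gra11}), or take an ordinal sum if the common part is empty. Then restrict to the elements lying within the undeleted bounds, and restore the deleted ones. The result is an amalgam in $\cls{D}_{pq}$.

Conversely, let $\cls{L}$ be an amalgamation class of bounded distributive lattices. By local finiteness, it is determined by its finite members. If $\m{4}\notin\cls{L}$, then its members are among $\two$, $\m{3}$, and $\two^2$, and it is one of the first three classes. So assume that $\m{4}\in\cls{L}$. For $n\ge4$, any amalgam of $\m{n}$ and $\m{4}$ identifying the coatom of the former with the atom of the latter contains an $(n+1)$-element chain. Hence $\cls{L}$ contains all bounded chains, and we may assume that it also has a member that is not a chain.

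Let $\m{B}^n_{pq}$ be $\two^n$ with a new least element if $p=1$ and a new greatest element if $q=1$. Any two incomparable elements generate one of the lattices $\m{B}^2_{pq}$. Suppose that $\m{B}^2_{pq}\in\cls{L}$ and that $u<x<v$ in some $\m{L}\in\cls{L}$, where $u\ne0$ exactly when $p=1$, and $v\ne1$ exactly when $q=1$. Amalgamating over $\{0,u,x,v,1\}$ then gives an extension of $\m{L}$ in $\cls{L}$ in which $x$ has a complement in $[u,v]$.

Now choose $p$ and $q$ as large as possible with $\cls{L}\subseteq\cls{D}_{pq}$. We claim that $\m{B}^2_{pq}\in\cls{L}$. This is immediate unless $p=q=0$ and $\cls{L}$ contains both $\m{B}^2_{01}$ and $\m{B}^2_{10}$. In that case, extend a chain $0<u<v<1$ by a complement $b$ of $u$ in $[0,v]$ and a complement $c$ of $v$ in $[u,1]$. Then $b\mt c=b\mt v\mt c=b\mt u=0$ and, dually, $b\jn c=1$. So $\m{B}^2_{00}\in\cls{L}$, as claimed.

Take a chain $c_0<\dots<c_n$ in a member of $\cls{L}$, where $c_0\ne0$ exactly when $p=1$, and $c_n\neq1$ exactly when $q=1$. Adding complements in $[c_0,c_n]$ for $c_1,\dots,c_{n-1}$ shows that $\m{B}^n_{pq}\in\cls{L}$. Every finite member of $\cls{D}_{pq}$ embeds into some $\m{B}^n_{pq}$, so $\cls{L}=\cls{D}_{pq}$. Finally, the classes in which $0$ can be meet-reducible are $\cls{D}_{00}$, $\cls{D}_{01}$, and the class determined by $\two^2$.
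\end{proof}

Let $\tau=(\cls{N},\cls{L},\cls{Z},\eps,\delta)$, where $\cls{N}$ and $\cls{Z}$ are classes of Brouwerian algebras, $\cls{L}$ is a class of bounded lattices, and $\eps,\delta\in\{0,1\}$. We define $\K_\tau$ to be the class of conic commutative idempotent residuated lattices $\m{A}$, with skeleton $S$, such that
\begin{itemize}
\item $\m{A}_\ut\in\cls{Z}$, $\m{A}_s\in\cls{N}$ for $s<\ut$, and $\m{A}^0_s\in\cls{L}$ for $s>\ut$;
\item if $\eps=0$, then $|S|=1$ or $|A_\ut|=1$;
\item if $\delta=0$, then $|S|\le3$.
\end{itemize}
We call $\tau$ a \emph{profile} if $\cls{N}$, $\cls{L}$, and $\cls{Z}$ are amalgamation classes and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cls{Z}=(\U_j)_\fsi$ and $\cls{N}\subseteq\U_j$ for some $j\le3$;
\item if $\eps=1$, then $\two\in\cls{Z}$;
\item if $\delta=1$, then $0$ is meet-irreducible in every member of $\cls{L}$;
\item if $\delta=1$ and $\two\in\cls{N}$, then $\eps=1$.
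\end{enumerate}
The idea of amalgamating skeletons and blocks separately, and the observation that blocks which are not lattices can obstruct amalgamation, are due to Fussner and Galatos~\cite{FG2}. The closure arguments in Lemma~\ref{l:necessary} extend those given for chains in~\cite{FMS}.

\begin{lemma}\label{l:sufficient}
If $\tau$ is a profile, then $\vr(\K_\tau)_\fsi=\K_\tau$ and $\vr(\K_\tau)$ has the amalgamation property.
\end{lemma}

\begin{proof}
Since the blocks are uniformly definable, $\K_\tau$ is an elementary class. It is closed under subalgebras by Lemma~\ref{l:conic}(i), and hence universal, and its members are FSI. By J\'onsson's Lemma, the first claim reduces to showing that $\K_\tau$ contains the FSI quotients of its members. As $\K_\tau$ is universal, it suffices to consider finitely generated members, and so to consider a quotient $[\m{N}_1,\m{L}_1;\dots;\m{N}_{i-1},\m{L}_{i-1};\m{Q}]$ as in Lemma~\ref{l:conic}(iii), with $\m{Q}$ FSI. Then $\m{Q}\in\cls{Z}$ by (a). If $\eps=0$ and $i\ge2$, then $\m{N}_i$ is trivial: by the definition of $\K_\tau$ if $i=k+1$, and by (d) if $i\le k$. So the quotient lies in $\K_\tau$.

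By Proposition~\ref{p:transfer}, it remains to amalgamate a span $\m{A}\le\m{B},\m{C}$ in $\K_\tau$ with finite skeletons $S_A,S_B,S_C$, and we may assume that $\m{A}$ is non-trivial. If $\delta=0$, $|S_A|=1$, and $|S_B|=|S_C|=3$, then $A\cup S_B$ and $A\cup S_C$ both form copies of $[\one,\two;\m{A}]$, and we first replace $\m{A}$ by this algebra. Now let $S=S_B\cup S_C$ be an odd Sugihara chain extending both skeletons, where $S_B\cap S_C=S_A$. If $\delta=0$, then $|S|\le3$.

We define a conic algebra $\m{D}$ with skeleton $S$. For $s\in S\setminus S_A$, use the block of $s$ in $\m{B}$ or $\m{C}$. For $s\in S_A$, amalgamate the corresponding blocks in $\cls{N}$, $\cls{Z}$, or (with $0$ added) $\cls{L}$, choosing $\m{D}_\ut$ to be trivial if $\m{B}_\ut$ and $\m{C}_\ut$ are. By Lemma~\ref{l:conic}(i), $\m{D}$ is an amalgam: the condition on lower covers is vacuous if $\delta=1$, by (c), and automatic if $\delta=0$. Finally, suppose that $\eps=0$. Since $\m{A}$ is non-trivial, either $|S_A|>1$, and then $|B_\ut|=|C_\ut|=|D_\ut|=1$, or $|A_\ut|>1$, and then $|S|=1$. So $\m{D}\in\K_\tau$.
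\end{proof}

\begin{lemma}\label{l:necessary}
Let $\V$ be a variety of commutative idempotent semiconic residuated lattices with the amalgamation property. Then $\V=\U_j$ for some $j\le3$, or $\V=\vr(\K_\tau)$ for some profile $\tau$.
\end{lemma}

\begin{proof}
In any $\m{D}\in\V$, the elements $x$ with $x^\star=\ut$ form the largest Brouwerian subalgebra. Indeed, they form an upset of $D^-$; and if $x^\star=y^\star=\ut$, then $(xy)^\star=x\to y^\star=\ut$ and $y\le x\to y\le x^\star=\ut$. So the Brouwerian members of $\V$ form a variety with the amalgamation property, which is some $\U_j$ by Lemma~\ref{l:brouwerian}. If $[\one,\two;\one]\notin\V$, then all members of $\V_\fsi$ have trivial skeletons, and $\V=\U_j$. Assume therefore that $[\one,\two;\one]\in\V$, and define $\tau$ by
\begin{equation}\label{e:tau}
\begin{gathered}
\cls{N}:=\{\m{N}\mid[\m{N},\two;\one]\in\V\},\qquad
\cls{L}:=\{\m{L}\mid[\one,\m{L};\one]\in\V\},\qquad
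\cls{Z}:=(\U_j)_\fsi,\\
\eps=1\iff[\one,\two;\two]\in\V,\qquad
\delta=1\iff[\one,\two;\one,\two;\one]\in\V.
\end{gathered}
\end{equation}
All amalgams below are taken in $\V_\fsi$ by means of Lemma~\ref{l:essential}, with the algebra named second in the role of $\m{C}$. In particular, they are conic.

\emph{Step 1: $\V_\fsi\subseteq\K_\tau$.} Let $\m{D}\in\V_\fsi$. By Lemma~\ref{l:conic}(i), the algebras $\m{D}_\ut$ and $[\m{D}_s,\two;\one]$, for $s<\ut$, embed into $\m{D}$. For $s>\ut$, so does $[\one,\m{D}_s^0;\one]$, unless $D_s$ is not a lattice and the lower cover of $s$ in the skeleton is not $\ut$. In that case $[\one,\m{D}_s^0;\one,\two;\one]$ embeds into $\m{D}$, and this algebra has $[\one,\m{D}_s^0;\one]$ as a quotient. So all blocks lie in the required classes. If the skeleton and $D_\ut$ are both non-trivial, then $[\one,\two;\two]$ embeds into $\m{D}$, so $\eps=1$. If the skeleton has more than three elements, then $\delta=1$.

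\emph{Step 2: $\cls{N}$ and $\cls{L}$ are amalgamation classes.} They are non-empty and closed under isomorphisms, subalgebras, and ultraproducts. A span in $\cls{N}$ or $\cls{L}$ induces a span of algebras $[\m{N},\two;\one]$ or $[\one,\m{L};\one]$, to which Lemma~\ref{l:essential} applies. By Lemma~\ref{l:conic}(i) and Step~1, the appropriate block of its amalgam amalgamates the original span.

\emph{Step 3: condition} (c) \emph{holds.} Suppose that $\delta=1$ and $\m{L}\in\cls{L}$. Amalgamate $[\one,\two;\one,\two;\one]$ and $[\one,\m{L};\one]$ over $\{s_1,\ut,s_1^\star\}$. The non-zero elements of $L$ lie in the block of $s_1^\star$, and hence above $s_2^\star>\ut$. So no two of them have meet $\ut$, which is the least element of $\m{L}$.

\emph{Step 4: $\K_\tau\subseteq\V$.} Since $\K_\tau$ is closed under subalgebras, Lemma~\ref{l:conic}(ii) allows us to consider only $\m{A}=[\m{N}_1,\m{L}_1;\dots;\m{N}_k,\m{L}_k;\m{Z}]\in\K_\tau$, and we may assume that $k\ge1$. First, $[\one,\two;\m{Z}]\in\V$. This is our assumption if $\m{Z}$ is trivial. Otherwise $\eps=1$, and the algebra embeds into an amalgam of $\m{Z}$ and $[\one,\two;\two]$ over $\two$.

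If $k\ge2$, then $\delta=1$, and we can lengthen the skeleton. To do so, amalgamate $[\one,\two;\dots;\one,\two;\m{Z}]$ and $[\one,\two;\one,\two;\one]$, identifying $\{s_1,\ut,s_1^\star\}$ in the former with $\{s_2,\ut,s_2^\star\}$ in the latter. Hence $\V$ contains the algebra $[\one,\two;\dots;\one,\two;\m{Z}]$ with the same skeleton as $\m{A}$.

Starting from this algebra, amalgamate successively with $[\m{N}_i,\two;\one]$ and $[\one,\m{L}_i;\one]$ over $\{s_i,\ut,s_i^\star\}$, for $1\le i\le k$. We obtain some $\m{D}\in\V_\fsi$ together with embeddings of the skeleton and of all the blocks of $\m{A}$. By Lemma~\ref{l:conic}(i), these combine into an embedding of $\m{A}$. For the condition on lower covers, note that if $0$ is meet-reducible in some $\m{L}_i$, then $k=1$ by Step~3, and the condition holds because $[\one,\m{L}_1;\one]$ is embedded into $\m{D}$.

Steps 1 and 4 give $\V=\vr(\K_\tau)$. Condition (a) holds because $\m{N}$ is a quotient of $[\m{N},\two;\one]$, and (b) is clear. For (d), suppose that $\delta=1$ and $\two\in\cls{N}$. Then $[\one,\two;\two,\two;\one]\in\K_\tau\subseteq\V$, and this algebra has $[\one,\two;\two]$ as a quotient, so $\eps=1$.
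\end{proof}

\begin{prop}\label{p:classification}
The varieties of commutative idempotent semiconic residuated lattices with the amalgamation property are $\U_0$, $\U_1$, $\U_2$, $\U_3$, and the varieties $\vr(\K_\tau)$, where $\tau$ is a profile. This list has no repetitions.
\end{prop}

\begin{proof}
The first claim follows from Lemmas~\ref{l:brouwerian}, \ref{l:sufficient}, and~\ref{l:necessary}. Each $\vr(\K_\tau)$ contains $[\one,\two;\one]$, which is not Brouwerian. Since $\vr(\K_\tau)_\fsi=\K_\tau$, the class $\cls{Z}$ consists of the FSI Brouwerian members of $\vr(\K_\tau)$, and the other entries of $\tau$ are recovered by \eqref{e:tau}, using (b) for $\eps$.
\end{proof}

It remains to count.

\begin{proof}[Proof of Theorem~\ref{t:finite}]
The lattice reduct of $[\m{N}_1,\m{L}_1;\dots;\m{N}_k,\m{L}_k;\m{Z}]$ is the ordinal sum of $\m{N}_1,\dots,\m{N}_k,\m{Z},\m{L}_k,\dots,\m{L}_1$, with the least element of each $\m{L}_i$ identified with the greatest element of the preceding summand. So $\vr(\K_\tau)$ is distributive if and only if $\cls{L}$ consists of distributive lattices.

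By Lemma~\ref{l:brouwerian}, there are $2j+1$ amalgamation classes contained in $\U_j$. Hence $1+3+5+7=16$ pairs $(\cls{N},\cls{Z})$ satisfy (a). Of these, $15$ have $\two\in\cls{Z}$, and $4$ have $\two\notin\cls{N}$. So there are $16+15=31$ choices of $(\cls{N},\cls{Z},\eps)$ when $\delta=0$, and $4+15=19$ when $\delta=1$. By Lemma~\ref{l:distributive}, there are eight distributive choices of $\cls{L}$ in the first case and five in the second. By Proposition~\ref{p:classification}, the number of varieties is
\[
4+31\cdot8+19\cdot5=347.
\]
This proves (i), and (ii) follows by Proposition~\ref{p:transfer}.
\end{proof}

Allowing only classes of chains in this computation gives $3+11\cdot3+8\cdot3=60$, in agreement with~\cite{FMS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Interpolation with weakening}\label{s:weakening}

In this section, we prove Theorem~\ref{t:weakening}. The axiomatic extensions of $\cls{FL_{ew}}$, the full Lambek calculus with exchange and weakening, correspond to the varieties of commutative pointed residuated lattices satisfying $\zr\le x\le\ut$.

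Given a bounded lattice $\m{L}$, let $\m{W}(\m{L})$ be obtained by adding a new greatest element $\ut$, which acts as the unit, and by setting $\zr:=0$ and $xy:=0$ for all $x,y\in L$. This multiplication is residuated, with
\[
x\to y=\begin{cases}
\ut&\text{if }x\le y\\
y&\text{if }x=\ut\\
1&\text{otherwise,}
\end{cases}
\]
where $1$ is the greatest element of $\m{L}$. The algebra $\m{W}(\m{L})$ is simple, since $xx=0$ for all $x\ne\ut$.

\begin{prop}\label{p:weakening}
Continuum-many varieties of commutative pointed residuated lattices satisfying $\zr\le x\le\ut$ have the amalgamation property.
\end{prop}

\begin{proof}
Let $\cls{W}_I$ consist of the isomorphic copies of the algebras $\m{W}(\m{L})$ with $\m{L}\in\cls{L}_I$ and of their common subalgebra on $\{0,\ut\}$. Any other subalgebra of $\m{W}(\m{L})$ contains some $x\in L\setminus\{0\}$ and hence $x\to0=1$, so it is $\m{W}(\m{M})$ for a bounded sublattice $\m{M}$ of $\m{L}$. Thus $\cls{W}_I$ is a class of simple algebras that is closed under subalgebras and ultraproducts. By J\'onsson's Lemma, it is the class of non-trivial members of $\vr(\cls{W}_I)_\fsi$. In particular, these varieties are pairwise distinct, by Proposition~\ref{p:lattices}.

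Consider a span $\m{A}\le\m{B},\m{C}$ in $\vr(\cls{W}_I)_\fsi$. We may assume that both inclusions are proper. Then $\m{B}=\m{W}(\m{L}_1)$ and $\m{C}=\m{W}(\m{L}_2)$ for some $\m{L}_1,\m{L}_2\in\cls{L}_I$. If $A=\{0,\ut\}$, we replace $\m{A}$ by the common subalgebra $\m{W}(\two)$. The span is now induced by a span in $\cls{L}_I$, which has an amalgam $\m{L}\in\cls{L}_I$, and $\m{W}(\m{L})$ is the required amalgam. So $\vr(\cls{W}_I)$ has the amalgamation property, by Proposition~\ref{p:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weakening}]
If weakening is not among the added rules, then $\cls{RL_{ecm}}$ is an axiomatic extension of $\cls{C}$, and Theorem~\ref{t:main} applies. If contraction is not among them, then $\cls{FL_{ew}}$ is an axiomatic extension of $\cls{C}$, since mingle is derivable from weakening. In this case the claim follows from Propositions~\ref{p:weakening} and~\ref{p:transfer}.
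\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
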